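\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{qn}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\renewcommand{\L}{\Lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}

\title[Finite-index RAAG subgroups of RAAGs]{Finite-index right-angled Artin subgroups of right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm which decides whether one right-angled Artin group (RAAG) is isomorphic to a finite-index subgroup of another, with no restriction on either defining graph. It rests on a polynomial bound for the index of such a subgroup and on a new algebraic characterization of RAAGs.

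We also determine exactly when a question of Vankov has a positive answer: all finite extensions of a given RAAG contain a finite-index normal RAAG if and only if its defining graph has no induced path on four vertices. Finally, we show that the answer can be negative for torsion-free groups.
\end{abstract}
\maketitle

\section{Introduction}

A finite simplicial graph $\G$ determines a \emph{right-angled Artin group} (RAAG)
\[A_\G=\langle V(\G)\mid uv=vu \text{ whenever $u$ and $v$ are adjacent}\rangle .\]
Free groups and free abelian groups are the two extreme cases, and each of these classes is closed under passing to subgroups of finite index. The class of all RAAGs is not. We study those finite-index subgroups which do remain in the class, beginning with the \emph{finite-index embedding problem}:

\begin{qn}\label{qn:main}
Given $\G$ and $\L$, can one decide whether $A_\L$ is isomorphic to a finite-index subgroup of $A_\G$?
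\end{qn}

When $\operatorname{Out}(A_\G)$ is finite, Huang describes the finite-index RAAG subgroups of $A_\G$ in terms of convex subcomplexes, and obtains a positive answer \cite{Huang}. Dani--Levcovitz solve the corresponding problem for right-angled Coxeter groups when the subgroup is one-ended and $2$-dimensional \cite{DL}. Work of Kim--Koberda \cite{KK} and Casals-Ruiz \cite{CR} decides whether $A_\L$ embeds in $A_\G$ when $\G$ is triangle-free, but it does not control the index. To our knowledge Question~\ref{qn:main} has remained open in general. Our main result answers it.

\begin{introtheorem}\label{thm:decide}
There is an algorithm which, given finite simplicial graphs $\G$ and $\L$, decides whether $A_\L$ is isomorphic to a finite-index subgroup of $A_\G$. If $A_\G$ has trivial center, then there are finitely many such subgroups and the algorithm lists them.
\end{introtheorem}

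There are two difficulties. The first is to bound the index. Euler characteristic and $\ell^2$-Betti numbers give no information when the flag complex of $\G$ is contractible. Moreover, if $\G$ is connected then $A_\G$ maps onto $\Z$ with finitely generated kernel \cite{BB}, so it has subgroups of arbitrarily large finite index with a bounded number of generators. Among RAAG subgroups, only the center can cause this.

\begin{introtheorem}\label{thm:index}
Suppose that $A_\G$ is non-trivial and has trivial center, and that $\G$ has a maximal clique with $s$ vertices. Let $H\cong A_\L$ be a finite-index subgroup of $A_\G$. Then
\[[A_\G:H]\le c_s\,(n-1)^s,\]
where $n$ is the number of vertices of $\L$ and $c_s$ is the number of its cliques with $s$ vertices.
\end{introtheorem}

The second difficulty is to tell whether a given subgroup is isomorphic to $A_\L$. Bridson showed that RAAGs cannot be recognized from arbitrary finite presentations \cite{Bridson}. We use the following three conditions on a group $H$ and a graph $\L$.
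\begin{itemize}
\item[$\mathcal C_1$:] Some homomorphism $A_\L\to H$ induces an isomorphism on $H_1(\,\cdot\,;\Z)$.
\item[$\mathcal C_2$:] Some homomorphism $H\to A_\L$ induces an isomorphism on $H_1(\,\cdot\,;\Q)$.
\item[$\mathcal C_3$:] If $S,T\subset H$ are finite, $h\in H$, and both $T$ and $hTh^{-1}$ lie in the centralizer $C_H(S)$, then $h\in C_H(S)\,C_H(T)$.
\end{itemize}

\begin{introtheorem}\label{thm:criterion}
A residually torsion-free nilpotent group $H$ is isomorphic to $A_\L$ if and only if $\mathcal C_1$--$\mathcal C_3$ hold.
\end{introtheorem}

The homomorphisms in $\mathcal C_1$ and $\mathcal C_2$ need not be surjective, so the isomorphism has to be built separately. We build it by induction on $\L$, using actions on trees. Example~\ref{ex:fiber} shows that $\mathcal C_3$ cannot be omitted.

We then consider normal subgroups. Vankov asked whether a group containing a RAAG of finite index must contain a normal RAAG of finite index (see \cite{Jones}). Jones recently gave a counterexample, which is a semidirect product of $\Z/3$ with the RAAG of a hexagon \cite{Jones}. We settle the question for every graph. Write $P_4$ for the path with four vertices.

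\begin{introtheorem}\label{thm:normal}
For a finite simplicial graph $\G$, the following are equivalent.
\begin{enumerate}
\item $\G$ has no induced $P_4$.
\item Every group commensurable to $A_\G$ has a characteristic RAAG subgroup of finite index.
\item Every group containing $A_\G$ with finite index has a normal RAAG subgroup of finite index.
\item Every finite-index subgroup of $A_\G$ contains a RAAG of finite index.
\end{enumerate}
\end{introtheorem}

Jones's example depends on a finite normal subgroup, and so do the examples in the proof of Theorem~\ref{thm:normal}. However, torsion is not the only obstruction.

\begin{introtheorem}\label{thm:tf}
The torsion-free group
\[G=\langle a,b,c,d,t\mid [a,b],\,[c,d],\,[t,a^2],\,[t,b^2],\,[t,c^2],\,[t,d^2]\rangle\]
has a RAAG subgroup of index four, and has no normal RAAG subgroup of finite index.
\end{introtheorem}

Theorems~\ref{thm:index} and~\ref{thm:criterion} are proved in Sections~\ref{sec:index} and~\ref{sec:criterion}, and they are combined in Section~\ref{sec:algorithm} to give Theorem~\ref{thm:decide}. Section~\ref{sec:normal} contains the proofs of Theorems~\ref{thm:normal} and~\ref{thm:tf}.

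\section{Background}

\subsection{Basic terminology and notation}
A set of vertices is identified with the subgraph it induces. We write $\lk v$ for the set of neighbors of $v$, and put $\st v=\lk v\cup\{v\}$ and $\lk X=\bigcap_{v\in X}\lk v$. In particular, $\lk\emptyset$ is the whole vertex set. A \emph{cone vertex} is a vertex adjacent to all others. The \emph{join factors} of a graph are the vertex sets of the components of its complement, and the graph is a \emph{join} if it has at least two of them.

Let $A=A_\G$. A set $X\subset V(\G)$ generates a \emph{special subgroup} $A_X$. This is the RAAG of $X$, and killing the other generators retracts $A$ onto it. The center of $A$ is generated by the cone vertices. If $\G$ is connected and has at least two vertices, then $A$ is one-ended. The Salvetti complex is a classifying space for $A$ with one $k$-cell for each clique with $k$ vertices, and its cellular boundary maps vanish. See \cite{Charney} for these facts. Homology has integer coefficients unless others are indicated, and $Z(G)$ is the center of $G$.

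\subsection{Centralizers and special subgroups}
The \emph{support} of an element is the set of vertices occurring in a reduced word for it. All cyclically reduced conjugates of an element have the same support.

\begin{thm}[\cite{Servatius}]\label{thm:serv}
Let $g\in A$ be cyclically reduced, with support $X$, and let $X_1,\dots,X_r$ be the join factors of $X$. Then $g=w_1^{k_1}\cdots w_r^{k_r}$, where $k_i\neq0$ and $w_i$ is cyclically reduced with support $X_i$, and
\[C_A(g)=\langle w_1\rangle\times\dots\times\langle w_r\rangle\times A_{\lk X}.\]
\end{thm}

In particular, $C_A(g)$ is generated by at most $|V(\G)|$ elements.

\begin{thm}[\cite{DKR}; see also \cite{AM} for (1)]\label{thm:dkr}\
\begin{enumerate}
\item The intersection of a conjugate of $A_X$ with a conjugate of $A_Y$ is conjugate into $A_{X\cap Y}$.
\item The centralizer of any subset of $A$ is conjugate to a subgroup $\langle w_1\rangle\times\dots\times\langle w_r\rangle\times A_Y$, where $w_i\in A_{X_i}$ and the sets $X_1,\dots,X_r,Y$ are pairwise disjoint and pairwise completely adjacent. In particular, it is a RAAG.
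\end{enumerate}
\end{thm}

\subsection{Nilpotent quotients}
RAAGs are residually torsion-free nilpotent \cite{DK}. Hence roots are unique, and $C_A(g^k)=C_A(g)$ for $k\ne0$. Also, distinct powers of a non-trivial element are never conjugate. If $H$ has finite index in a subgroup $C$ of a RAAG, uniqueness of roots gives $Z(H)=H\cap Z(C)$.

\begin{lemma}\label{lem:dense}
Let $S\le G$ be subgroups of a RAAG $A$. Suppose that $G$ is finitely generated and that $H_1(S;\Q)\to H_1(G;\Q)$ is onto. Then $C_A(S)=C_A(G)$, and every special subgroup containing $S$ contains $G$.
\end{lemma}
\begin{proof}
We show that homomorphisms $\alpha,\beta\colon G\to A$ which agree on $S$ are equal. We may replace $A$ by a torsion-free nilpotent quotient. The image of $(\alpha,\beta)$ is then finitely generated and nilpotent. The image of $S$ has finite index in its abelianization, and so has finite index in it. Thus each $g\in G$ satisfies $\alpha(g)^k=\beta(g)^k$ for some $k>0$, and $\alpha(g)=\beta(g)$.

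Now let $\alpha$ be the inclusion, and let $\beta$ be either conjugation by an element of $C_A(S)$ or the retraction to the special subgroup.
\end{proof}

The natural map $H_2(A_\L;\Q)\to\bigwedge^2H_1(A_\L;\Q)$ is injective. Its image is
\[R=\operatorname{span}\{u\wedge v: u,v\text{ adjacent}\}.\]
An endomorphism of $A_\L$ which is invertible on $H_1(A_\L;\Q)$ therefore acts bijectively on $R$.

\begin{lemma}\label{lem:inj}
Let $H$ be residually torsion-free nilpotent. If $q\colon A_\L\to H$ and $p\colon H\to A_\L$ both induce isomorphisms on $H_1(\,\cdot\,;\Q)$, then $p$ is injective.
\end{lemma}
\begin{proof}
Since $pq$ is bijective on $H_2(A_\L;\Q)$, the map $p$ is surjective on $H_2(\,\cdot\,;\Q)$. Stallings proved that a homomorphism which is bijective on rational $H_1$ and surjective on rational $H_2$ is injective modulo each term of the rational lower central series \cite{Stallings}. In $H$ these terms intersect trivially.
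\end{proof}

\section{The index of a RAAG subgroup}\label{sec:index}

We will count the sheets of a cover of the Salvetti complex over a maximal torus. The main task is to bound the exponents with which vertices enter the subgroup. Two lemmas prepare for this.

\begin{lemma}\label{lem:free}
If $\Delta$ is disconnected, then a subgroup of index $k<\infty$ in $A_\Delta$ needs at least $k+1$ generators.
\end{lemma}
\begin{proof}
Write $A_\Delta$ as a free product of two non-trivial RAAGs. The subgroup is the fundamental group of a graph of groups with $k$ edges, trivial edge groups and, say, $j$ vertices. Each vertex group maps onto $\Z$. So its first Betti number is at least $j+(k-j+1)$.
\end{proof}

\begin{lemma}\label{lem:roots}
Let $x$ and $y$ be commuting elements of a RAAG $B$, and let $Z_x$ and $Z_y$ be the centers of their centralizers. If $h\in C_B(x)$ has a positive power in $Z_xZ_y$, then $h\in Z_xZ_y$.
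\end{lemma}
\begin{proof}
We may assume that $x$ is cyclically reduced, with support $X$. Let $Y_0$ be the set of cone vertices of $\lk X$, and let $Y=\lk X\setminus Y_0$. By Theorem~\ref{thm:serv},
\[C_B(x)=Z_x\times B_Y,\qquad Z_x\le B_{X\cup Y_0},\]
and $X\cup Y_0$ is completely adjacent to $Y$.

The group $Z_y$ lies in $C_B(x)$. By the same theorem, it is generated by conjugates of cyclically reduced elements whose supports are not joins. Such an element cannot have non-trivial coordinates in both $Z_x$ and $B_Y$. Hence $Z_xZ_y=Z_x\times(Z_y\cap B_Y)$. So the $B_Y$-coordinate of $h$ has a positive power in $Z_y$. As $Z_y$ is the centralizer of $C_B(y)$, it is closed under taking roots, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:exponent}
Suppose that $\G$ has no cone vertex, and let $H\cong A_\L$ have finite index in $A=A_\G$. Put $n=|V(\L)|$. For each $v\in V(\G)$, the subgroup $H$ contains an element $v^kz$, where $1\le k\le n-1$ and $z$ is a word in vertices $u$ with $\st v\subsetneq\st u$.
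\end{lemma}
\begin{proof}
Choose a clique $\rho\subset\lk v$ which is maximal subject to $\lk\rho\not\subset\st v$. This is possible because the empty clique has this property. Let $\Delta=\lk\rho$, which contains $v$. If $w\in\Delta\cap\lk v$, then maximality gives $\Delta\cap\lk w\subset\st v$. Thus $\Delta\cap\st v$ is a component of $\Delta$, and $\Delta$ is disconnected.

Let $x\in H$ be a positive power of the product of the vertices of $\rho$. Then $C_A(x)=A_\rho\times A_\Delta$, which has center $A_\rho$. By Theorem~\ref{thm:serv}, applied in $H$, the group $C_H(x)$ is generated by at most $n$ elements. Its projection to $A_\Delta$ has finite index, and this index is at most $n-1$ by Lemma~\ref{lem:free}. So $C_H(x)$ contains an element $h=v^kz_0$ with $1\le k\le n-1$ and $z_0\in A_\rho$.

Let $y\in H$ be a positive power of $v$, and let $W=\{u:\st v\subset\st u\}$. The centers of $C_H(x)$ and $C_H(y)$ are $H\cap A_\rho$ and $H\cap A_W$. A positive power of $h$ lies in their product. Applying Lemma~\ref{lem:roots} in $H$, we obtain $h_1\in H\cap A_\rho$ with $hh_1^{-1}\in H\cap A_W$. Thus $hh_1^{-1}=v^kz$ with $z\in A_\rho\cap A_W=A_{\rho\cap W}$. Every vertex of $\rho$ has a neighbor outside $\st v$, so $z$ has the required form.
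\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Let $\sigma$ be a maximal clique of $\G$ with $s$ vertices. If $v\in\sigma$ and $\st v\subset\st u$, then $u\in\sigma$. So the elements given by Lemma~\ref{lem:exponent} for $v\in\sigma$ lie in $A_\sigma\cong\Z^s$. When $\sigma$ is ordered by the sizes of stars, they form a triangular matrix with diagonal entries between $1$ and $n-1$. Therefore
\[[A_\sigma:H\cap A_\sigma]\le(n-1)^s.\]
The same holds for every conjugate of $H$.

Consider the cover of the Salvetti complex corresponding to $H$. The preimage of the torus of $\sigma$ is a disjoint union of $s$-tori, and we have shown that each has degree at most $(n-1)^s$. Since $\sigma$ is maximal, no $s$-cell of these tori is a face of an $(s+1)$-cell. Their fundamental classes are consequently independent in $H_s(H)\cong\Z^{c_s}$. So there are at most $c_s$ of them, and their degrees add up to the index.
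\end{proof}

\begin{remark}
The group $(F_2)^s$ contains $(F_{k+1})^s$ with index $k^s$. Thus a bound in terms of $n$ and $s$ must grow at least like $n^s$. Theorem~\ref{thm:index} gives $n^{2s}$, and we do not claim that this exponent is optimal.
\end{remark}

\section{A characterization of RAAGs}\label{sec:criterion}

Throughout this section $B=A_\L$ and $V=V(\L)$. We start with the necessity of $\mathcal C_3$.

\begin{lemma}\label{lem:C3}
Every RAAG satisfies $\mathcal C_3$, and $\mathcal C_3$ passes to retracts.
\end{lemma}
\begin{proof}
Let $S$, $T$ and $h$ be as in $\mathcal C_3$. After conjugating, $C_B(S)=\langle w_1\rangle\times\dots\times\langle w_r\rangle\times B_Y$ as in Theorem~\ref{thm:dkr}(2). Let $y$ be the image of $h$ under the retraction to $B_Y$, and let $t\in T$. Retracting to $B_{X_i}$ shows that the $\langle w_i\rangle$-coordinates of $t$ and $hth^{-1}$ are conjugate, so they are equal. Retracting to $B_Y$ now shows that $hth^{-1}=yty^{-1}$. Thus $y\in C_B(S)$ and $y^{-1}h\in C_B(T)$.

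For a retract, factor $h$ in the ambient group and apply the retraction.
\end{proof}

The next example uses the fiber products of Platonov--Tavgen' \cite{PT}.

\begin{example}\label{ex:fiber}
Write Higman's infinite perfect group as $F/J$, where $F$ is free of rank four and $J$ is the normal closure of $r_1,\dots,r_4$. Let $H=\{(x,y)\in F\times F: xJ=yJ\}$. Then $H\cong J\rtimes F$, so $H_1(H)$ is generated by eight elements. The elements $(r_i,1)$ and $(1,r_i)$ give a basis of $H_1(F\times F)=\Z^8$, and hence of $H_1(H)$. So $\mathcal C_1$ and $\mathcal C_2$ hold with $A_\L=F\times F$. But $H$ is not finitely presented \cite{Grunewald}.
\end{example}

\subsection{Matrices of endomorphisms}
For $v\in V$ let $D(v)=\{u:\lk v\subset\st u\}$. The relation $u\in D(v)$ is the usual domination preorder on $V$. Let $\mathcal T$ be the algebra of linear maps of $\Q^V$ which take each $v$ into the span of $D(v)$. Its elements are block triangular, with one diagonal block for each equivalence class of the preorder. We write $M_{uv}$ for the coefficient of $u$ in $Mv$.

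The following lemma is a variant of the known description of the automorphisms of the two-step nilpotent Lie algebra of a graph (compare \cite{DaniMainkar}).

\begin{lemma}\label{lem:matrix}
Let $\psi$ be an endomorphism of $B$ whose matrix $M$ on $H_1(B)=\Z^V$ has non-zero determinant.
\begin{enumerate}
\item For some automorphism $\sigma$ of $\L$, the matrix $\sigma^{-1}M$ lies in $\mathcal T$ and has non-zero diagonal entries.
\item For some endomorphism $\chi$ of $B$, the map $\chi\psi$ acts on $H_1(B)$ as multiplication by a positive integer.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in\Q^V$ let $c(x)=\{y:x\wedge y\in R\}$. Then $Mc(x)=c(Mx)$, and $\dim c(v)=|\st v|$ for $v\in V$. Suppose that $x$ has support $X\ne\emptyset$, with join factors $X_1,\dots,X_r$. The equations for $c(x)$ are $x_uy_w=x_wy_u$ for non-adjacent $u,w$. They say that $y$ is supported on $X\cup\lk X$ and is proportional to $x$ on each $X_i$. So for $u\in X$, say $u\in X_1$, we have
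\[\dim c(x)=r+|\lk X|\le|\st u|.\]
If equality holds, then $X_2,\dots,X_r$ are single vertices and $\lk u=X_2\cup\dots\cup X_r\cup\lk X$. In that case $X\subset D(u)$.

Choose a permutation $\sigma$ of $V$ with $M_{\sigma(v)v}\neq0$ for all $v$. Then $|\st v|=\dim c(Mv)\le|\st\sigma(v)|$. Summing over $v$ shows that equality always holds. Thus $M\sigma^{-1}\in\mathcal T$.

By Gaussian elimination, an invertible element of $\mathcal T$ is a product of diagonal matrices and elementary matrices $v\mapsto v+\lambda u$ with $u\in D(v)\setminus\{v\}$. Each of these has a positive integer multiple which is induced by an endomorphism of $B$. For an elementary matrix, choose $N>0$ with $N\lambda\in\Z$, send $v$ to $v^Nu^{N\lambda}$, and raise the other generators to the $N$th power. Hence a positive multiple of $\sigma M^{-1}$ is induced by an endomorphism. It follows that $\sigma$ preserves $R$, so it is a graph automorphism and normalizes $\mathcal T$. Both statements follow.
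\end{proof}

The next lemma will be used in Section~\ref{sec:algorithm} to test $\mathcal C_1$. Given a homomorphism $q\colon B\to H$, a vertex $v$, and $g\in C_H(q(\lk v))$, let $q_{v,g}\colon B\to H$ be the homomorphism which sends $v$ to $g$ and agrees with $q$ on the other vertices.

\begin{lemma}\label{lem:improve}
Let $\psi$ be an endomorphism of $B$ whose determinant on $H_1(B)$ satisfies $|\det\psi|>1$. Then $\det\psi$ does not divide $\det\psi_{v,g}$ for some $v$ and $g$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:matrix}(1) we may assume that the matrix $M$ of $\psi$ lies in $\mathcal T$ and has non-zero diagonal entries. Fix $v$. We claim that a conjugate of $B_{D(v)}$ centralizes $\psi(\lk v)$.

Conjugate $\psi$ so that $\psi(v)$ is cyclically reduced. Its support contains $v$. In the notation of Theorem~\ref{thm:serv}, suppose that $v\in X_1$. Then $w_1$ has non-zero exponent sum in $v$, and
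\[\psi(B_{\st v})\le\langle w_1\rangle\times B_{\lk X_1}.\]
Comparing ranks in $H_1(B)$ shows that the inclusion $\lk X_1\subset\lk v$ is an equality. Hence $X_1\subset D(v)$. If $\psi(B_{\lk v})\le B_{\lk v}$, the claim is clear. Otherwise $M_{vu}\ne0$ for some $u\in\lk v$, so $v\in D(u)$. Then $D(v)\subset\st u\subset\st v$. As $X_1$ is not a join, we get $X_1=\{v\}$. Now $\psi(B_{\lk v})$ lies in $B_{\st v}$, in which $B_{D(v)}$ is central. This proves the claim.

For each $u\in D(v)$ we may therefore take $g$ to be a conjugate of $u$. Cramer's rule gives $\det\psi_{v,g}/\det\psi=(M^{-1})_{vu}$. If all these numbers were integers, the diagonal blocks of $M^{-1}$ would be integral. Then $\det M^{-1}$ would be an integer, which it is not.
\end{proof}

\subsection{Constructing the isomorphism}
Theorem~\ref{thm:criterion} will reduce to the case where $H$ lies between $B$ and the image of an endomorphism $\psi$ of $B$. Call $X\subset V$ \emph{$\psi$-invariant} if $\psi(B_X)$ is conjugate into $B_X$.

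\begin{prop}\label{prop:main}
Let $\psi$ be an endomorphism of $B$ acting on $H_1(B)$ as multiplication by an integer $N\ge1$. Let $\psi(B)\le H\le B$. Suppose that $\psi\colon B\to H$ induces an isomorphism on $H_1$, and that $H$ satisfies $\mathcal C_3$. Then there are an isomorphism $\theta\colon B\to H$ and a map of sets $\kappa\colon B\to H$ such that:
\begin{enumerate}
\item $\kappa(hg)=h\kappa(g)$ for all $h\in H$ and $g\in B$;
\item $\kappa(gB_X)\subset\kappa(g)\,\theta(B_X)$ for all $g\in B$ and all $\psi$-invariant $X$.
\end{enumerate}
\end{prop}

\subsubsection*{Proof outline}
We split $H$ as $Q*_K(K\times F)$, with $F$ free, and apply induction to $Q$. To conclude that $H$ is a RAAG, we need $K$ to be a special subgroup of $Q$. The map $\kappa$ is included in the statement in order to supply this.

\begin{proof}
The conclusion is unaffected by conjugating $H$ and $\psi$ by an element $c\in B$. Indeed, if $(\theta,\kappa)$ works for $cHc^{-1}$, then the maps $g\mapsto c^{-1}\theta(g)c$ and $g\mapsto c^{-1}\kappa(cg)c$ work for $H$. One can also always arrange that $\kappa(1)=1$, by multiplying $\kappa$ on the right by $\kappa(1)^{-1}$ and conjugating $\theta$ by $\kappa(1)$.

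We argue by induction on $|V|$, the case $V=\emptyset$ being trivial.

\begin{claim}\label{cl:links}
Links of vertices are $\psi$-invariant, and so are intersections of $\psi$-invariant sets.
\end{claim}
\begin{proof}
Conjugate $\psi$ so that $\psi(v)$ is cyclically reduced. By Theorem~\ref{thm:serv}, its centralizer lies in $\langle w\rangle\times B_{\lk v}$ for some $w$ with non-zero exponent sum in $v$. Elements of $\psi(B_{\lk v})$ lie in this centralizer and have zero exponent sum in $v$. So they lie in $B_{\lk v}$. The second statement follows from Theorem~\ref{thm:dkr}(1).
\end{proof}

Let $U$ be a minimal non-empty $\psi$-invariant set. Every $\psi$-invariant set either contains $U$ or is disjoint from it. Applying this to links shows that $U$ spans no edges and that all its vertices have the same link $L$.

Conjugate so that $\psi(B_U)\le B_U$. By Lemma~\ref{lem:dense}, the group $\psi(B_L)$ centralizes $B_U$. The centralizer of $B_U$ is $B_L$ if $|U|\ge2$, and is $B_L\times B_U$ if $|U|=1$. Using exponent sums in the second case, we obtain $\psi(B_L)\le B_L$. Set
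\[K=H\cap B_L,\qquad F=H\cap B_U .\]

\begin{claim}\label{cl:product}
$H\cap(B_L\times B_U)=K\times F$.
\end{claim}
\begin{proof}
Since $\psi$ maps onto $H_1(H)$, all exponent sums of elements of $H$ are divisible by $N$. If $U=\{u\}$, then $u^N=\psi(u)\in F$, and the claim follows.

Suppose that $|U|\ge2$, and let $h\in H\cap(B_L\times B_U)$. Apply $\mathcal C_3$ with $S=\psi(U)$ and $T=\psi(L)$. By Lemma~\ref{lem:dense}, we get $h=xy$ with $x,y\in H$, where $x$ centralizes $B_U$ and $y$ centralizes $B_L$. Then $x\in K$ and $y\in Z(B_L)\times B_U$. If $z$ is a cone vertex of $L$, then $\psi(z)$ is central in $B_L$ by Lemma~\ref{lem:dense}, so $z^N=\psi(z)\in K$. The $Z(B_L)$-coordinate of $y$ is a product of powers of these elements. Hence $y\in K\times F$.
\end{proof}

Let $B'=B_{V\setminus U}$, and let $\pi\colon B\to B'$ be the retraction. Let $\mathsf T$ be the Bass--Serre tree of
\begin{equation}\label{eq:B}
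B=B'*_{B_L}(B_L\times B_U),
\end{equation}
and let $x_0$ be its vertex $B_L\times B_U$. The edges at $x_0$ are the cosets $wB_L$ with $w\in B_U$. By Claim~\ref{cl:product} the $H$-stabilizer of $x_0$ is $K\times F$. Here $K$ fixes all of these edges, and $F$ permutes them freely. Choose a set $\mathcal E$ of representatives for the $F$-orbits which contains the edge $B_L$.

Replace $x_0$ by a star with one new edge for each $f\in F$, and attach the edges of $f\mathcal E$ to the corresponding tip. Do this $H$-equivariantly at all translates of $x_0$. The result is a tree in which $H$ is transitive on the new edges. Call the components of the union of the old edges \emph{pieces}. Let $\mathsf T_0$ be the piece containing $\mathcal E$, and let $Q$ be its stabilizer in $H$. Collapsing each piece to a point gives
\begin{equation}\label{eq:H}
H=Q*_K(K\times F).
\end{equation}
Thus $H=J\rtimes Q$, where $J$ is the normal closure of $F$ in $H$, and $J$ permutes the pieces simply transitively. Let $\rho\colon H\to Q$ be the retraction. Since $\pi$ kills $J$, we have $\pi\rho=\pi$ on $H$.

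\begin{claim}\label{cl:induct}
The group $F$ is isomorphic to $B_U$, and $\pi$ is injective on $Q$. The subgroup $\pi(Q)\le B'$ and the endomorphism $\psi'=\pi\psi|_{B'}$ satisfy the hypotheses of the proposition.
\end{claim}
\begin{proof}
By \eqref{eq:H}, we have $H_1(H)=H_1(Q)\oplus H_1(F)$. The isomorphism $\psi_*\colon\Z^V\to H_1(H)$ takes $\Z^U$ into $H_1(F)$. Conversely, if $\psi_*(x)\in H_1(F)$ then $Nx\in\Z^U$, so $x\in\Z^U$. Thus $\psi_*(\Z^U)=H_1(F)$. It follows that the free group $F$ has rank $|U|$, and that $\rho\psi\colon B'\to Q$ induces an isomorphism on $H_1$. Its composition with $\pi$ is $\psi'$, which acts on $H_1(B')$ as multiplication by $N$. So $\pi|_Q$ is injective by Lemma~\ref{lem:inj}. Finally, $Q$ satisfies $\mathcal C_3$ by Lemma~\ref{lem:C3}.
\end{proof}

If $X$ is $\psi$-invariant, then $X\setminus U$ is $\psi'$-invariant. Identifying $\pi(Q)$ with $Q$, the induction hypothesis gives an isomorphism $\theta'\colon B'\to Q$ and a map $\kappa'\colon B'\to Q$ such that $\kappa'(1)=1$ and
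\begin{equation}\label{eq:ind}
\kappa'(\pi(a)g)=a\kappa'(g),\qquad \kappa'(gB_{X\setminus U})\subset\kappa'(g)\,\theta'(B_{X\setminus U})
\end{equation}
for all $a\in Q$, all $g\in B'$ and all $\psi$-invariant $X$.

\begin{claim}\label{cl:K}
$\kappa'(B_L)\subset\theta'(B_L)=K$.
\end{claim}
\begin{proof}
The inclusion is \eqref{eq:ind} with $X=L$. If $k\in K$, then $\pi(k)=k$, so $k=\kappa'(k)\in\theta'(B_L)$. Thus $\psi(B_L)\le K\le\theta'(B_L)$. The map $\psi\colon B_L\to\theta'(B_L)$ is injective on $H_1$, and both groups have first Betti number $|L|$. So it is onto on rational $H_1$. Lemma~\ref{lem:dense} now gives $\theta'(B_L)\le B_L\cap H=K$.
\end{proof}

Comparing \eqref{eq:B} with \eqref{eq:H}, we see that $\theta'$ and any isomorphism $B_U\to F$ together define an isomorphism $\theta\colon B\to H$.

For $g\in B$, let $j(g)$ be the unique element of $J$ such that the vertex $gB'$ lies in the piece $j(g)\mathsf T_0$. Define
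\[\kappa(g)=j(g)\,\kappa'(\pi(g)).\]
For $j_1\in J$ and $a\in Q$ we have $j(j_1ag)=j_1a\,j(g)\,a^{-1}$. With \eqref{eq:ind}, this proves (1).

We next show that
\begin{equation}\label{eq:U}
\kappa(gw)\in\kappa(g)F\qquad\text{for all }g\in B,\ w\in B_U .
\end{equation}
We have $\pi(gw)=\pi(g)$, and the vertices $gB'$ and $gwB'$ of $\mathsf T$ are both adjacent to $gx_0$. If $gx_0\notin Hx_0$, then they lie in the same piece and $\kappa(gw)=\kappa(g)$. Otherwise we may assume by (1) that $g\in B_L\times B_U$. Then $j(g)$ and $j(gw)$ lie in $F$. By Claim~\ref{cl:K}, the element $\kappa'(\pi(g))$ lies in $K$, so it commutes with $F$. This proves \eqref{eq:U}.

Finally, let $X$ be $\psi$-invariant. To prove (2), it suffices to show that $\kappa(gv^{\pm1})\in\kappa(g)\theta(B_X)$ for all $g\in B$ and $v\in X$. If $v\notin U$, then $j(gv^{\pm1})=j(g)$ and we apply \eqref{eq:ind}. If $v\in U$, then $U\subset X$ and we apply \eqref{eq:U}.
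\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The conditions are necessary by Lemma~\ref{lem:C3}. Conversely, let $q\colon B\to H$ and $p\colon H\to B$ be given by $\mathcal C_1$ and $\mathcal C_2$. By Lemma~\ref{lem:matrix}(2), we may compose $p$ with an endomorphism of $B$ so that $pq$ acts on $H_1(B)$ as a positive integer. By Lemma~\ref{lem:inj}, the map $p$ is injective. Now apply Proposition~\ref{prop:main} to $p(H)$ and $\psi=pq$.
\end{proof}

\section{The finite-index embedding problem}\label{sec:algorithm}

Diekert--Muscholl proved that the existential theory of a RAAG with normalized regular constraints is decidable, uniformly in the graph. Membership in a coset of a finite-index subgroup is such a constraint, so their result contains the following.

\begin{thm}[\cite{DM}]\label{thm:DM}
There is an algorithm which, given a RAAG and a finite system of equations with constants over it, decides whether there is a solution in which each unknown lies in a prescribed coset of a given finite-index subgroup.
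\end{thm}

\begin{prop}\label{prop:recognize}
There is an algorithm which, given $\G$, $\L$ and the coset table of a finite-index subgroup $H\le A_\G$, decides whether $H\cong A_\L$.
\end{prop}
\begin{proof}
Let $B=A_\L$ and $n=|V(\L)|$. Compute a presentation of $H$. If $H_1(H)\not\cong\Z^n$, answer no. Otherwise fix a basis of $H_1(H)$, so that homomorphisms between $B$ and $H$ have determinants. For each $m\geq1$, the kernel of $H\to H_1(H;\Z/m)$ is a computable finite-index subgroup of $A_\G$. So Theorem~\ref{thm:DM} lets us decide systems of equations in $H$, or in $B$, with congruence conditions on the homology classes of the unknowns.

\emph{Step 1.} Decide whether there are homomorphisms $p\colon H\to B$ and $q\colon B\to H$ of odd determinant. If either does not exist, answer no. Otherwise $\mathcal C_2$ holds, and we find such a $q$ by enumeration.

\emph{Step 2.} Suppose that $|\det q|>1$. Decide whether there are a vertex $v$ and $g\in C_H(q(\lk v))$ with $\det q_{v,g}\not\equiv0\pmod{\det q}$. If not, then $H\not\cong B$ by Lemma~\ref{lem:improve}, and we answer no.

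If there are, consider the map $g\mapsto\det q_{v,g}$. It is a homomorphism from the centralizer to $\Z$, and its image properly contains $(\det q)\Z$. So we can find $g$ with $0<|\det q_{v,g}|<|\det q|$. Replace $q$ by $q_{v,g}$ and repeat. After finitely many rounds we have either answered no or verified $\mathcal C_1$.

\emph{Step 3.} By Theorem~\ref{thm:criterion}, we now have $H\cong B$ if and only if $H$ satisfies $\mathcal C_3$. For any one triple $(S,T,h)$, the word problem and Theorem~\ref{thm:DM} decide whether it violates $\mathcal C_3$. Search in parallel for a violating triple and for a pair of mutually inverse homomorphisms between $B$ and $H$. Exactly one of these searches terminates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decide}]
Write $A_\G=\Z^z\times A_{\G_0}$ and $A_\L=\Z^{z'}\times A_{\L_0}$, where $\G_0$ and $\L_0$ have no cone vertices. A finite-index subgroup $H\le A_\G$ has center $H\cap\Z^z$, and $H/Z(H)$ embeds with finite index in $A_{\G_0}$. So $A_\L$ embeds with finite index in $A_\G$ if and only if $z=z'$ and $A_{\L_0}$ embeds with finite index in $A_{\G_0}$.

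We may therefore assume that $A_\G$ has trivial center. The case of the trivial group is immediate. Otherwise, list the finitely many subgroups whose index is at most the bound in Theorem~\ref{thm:index}, and apply Proposition~\ref{prop:recognize} to each.
\end{proof}

\section{Normal RAAG subgroups}\label{sec:normal}

\subsection{Graphs with no induced $P_4$}
A graph with at least two vertices and no induced $P_4$ is either disconnected or a join \cite{Seinsche}. This allows an induction.

\begin{prop}\label{prop:cograph}
If $\G$ has no induced $P_4$, then every finite-index subgroup $H\le A_\G$ has a characteristic RAAG subgroup of finite index.
\end{prop}
\begin{proof}
We use induction on $|V(\G)|$. The statement is clear when $\G$ has at most one vertex.

Suppose that $\G$ is disconnected. By the Kurosh theorem, $H=H_1*\dots*H_r*F$, where $F$ is free and each $H_i$ is isomorphic to a finite-index subgroup of the RAAG of a component with at least two vertices. The $H_i$ are one-ended, so automorphisms of $H$ permute their conjugacy classes. By induction, choose characteristic finite-index RAAG subgroups $N_i\le H_i$, making corresponding choices in isomorphic factors. Their normal closure is characteristic in $H$. The quotient by it is a free product of $F$ with finitely many finite groups, so it has a characteristic free subgroup of finite index. Let $N\le H$ be the preimage. Then $N\cap H_i=N_i$, and $N$ is a RAAG by the Kurosh theorem.

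Suppose that $\G$ is a join. Then $A_\G=\Z^z\times A_1\times\dots\times A_r$, where each $A_i$ is the RAAG of a smaller, disconnected graph. View $\bar H=H/Z(H)$ as a finite-index subgroup of $\prod A_i$, and let $H_i=\bar H\cap A_i$. As $A_i$ is a free product of infinite groups, a non-trivial subgroup of $A_i$ with finite-index normalizer has trivial centralizer. So the centralizer in $\bar H$ of a normal subgroup has the form $\bar H\cap\prod_{i\in I}A_i$. The $H_i$ are therefore the minimal non-trivial centralizers of normal subgroups, and automorphisms of $\bar H$ permute them.

Choose $N_i\le H_i$ as before. Then $\bar N=\prod N_i$ is a characteristic RAAG subgroup of finite index in $\bar H$. Its preimage $N$ in $H$ lies in $\Z^z\times\bar N$, so lifts of commuting generators of $\bar N$ commute. Hence $N\cong Z(H)\times\bar N$ is a RAAG.
\end{proof}

\subsection{Graphs with an induced $P_4$}
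Here we use a cyclic variant of the unitriangular representations associated to the Magnus embedding (compare \cite{DK}).

\begin{lemma}\label{lem:rep}
Suppose that $\G$ has at least two vertices and is not a join. Then $A_\G$ has an infinite residually finite quotient in which every proper special subgroup has finite image.
\end{lemma}
\begin{proof}
Choose a closed walk $v_1,\dots,v_m$ in the complement of $\G$ which visits every vertex. Take indices modulo $m$, and let $E_v$ be the sum of the matrix units $e_{i,i+1}$ over all $i$ with $v_i=v$. If $u$ and $v$ are equal, or are adjacent in $\G$, then $E_uE_v=0$. So $v\mapsto 1+tE_v$ defines a homomorphism from $A_\G$ to the residually finite group $\mathrm{GL}_m(\F_2[t])$.

A proper special subgroup omits some $v_i$. After a cyclic reordering of the basis, its image is unitriangular. A finitely generated unitriangular group in characteristic two is finite.

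The $\F_2$-span of the whole image contains $(t^mE_{v_1}\cdots E_{v_m})^k$ for all $k\ge1$. This matrix has $(1,1)$-entry $t^{mk}$, so the image is infinite.
\end{proof}

\begin{prop}\label{prop:P4}
If $\G$ has an induced $P_4$, then $A=A_\G$ has a finite-index subgroup $A^0$ which contains no RAAG of finite index.
\end{prop}
\begin{proof}
Suppose first that $\G$ is connected and is not a join. Let $f\colon A\to Q$ be the quotient from Lemma~\ref{lem:rep}. Choose a finite-index normal subgroup of $Q$ which meets the image of each proper special subgroup trivially, and let $A^0$ be its preimage.

Suppose that $H\le A^0$ is a RAAG of finite index. It is one-ended, so each of its standard generators has non-cyclic centralizer. By Theorem~\ref{thm:serv}, each of them is conjugate into a proper special subgroup of $A$, and so lies in $\ker f$. Thus $H\le\ker f$. This is impossible, since $Q$ is infinite.

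In the remaining cases we use induction on $|V(\G)|$. The path $P_4$ lies in a proper component or a proper join factor $X$ of $\G$. Let $A^0$ be the preimage, under the retraction to $A_X$, of the subgroup $A_X^0$ given by induction. Suppose that $H\le A^0$ is a RAAG of finite index. We will find a RAAG of finite index in $A_X^0$, which is a contradiction.

If $X$ is a component, then $H\cap A_X$ is a one-ended free factor of $H$. By uniqueness of the Grushko decomposition, it is a RAAG.

If $X$ is a join factor, write $A=A_X\times A_Y$, and note that $A_X$ has trivial center. The centralizer of $H\cap A_Y$ in $H$ is $H\cap(A_X\times Z(A_Y))$. It is a RAAG by Theorem~\ref{thm:dkr}(2). Its quotient by its center is also a RAAG, and this quotient is its projection to $A_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
A group commensurable to $A_\G$ is finitely generated, so it has a characteristic finite-index subgroup which embeds with finite index in $A_\G$. Thus (1) implies (2) by Proposition~\ref{prop:cograph}. Clearly (2) implies (3), and (4) implies (1) by Proposition~\ref{prop:P4}.

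To see that (3) implies (4), we adapt the semidirect product used by Jones \cite{Jones}. Let $A^0\le A_\G$ have finite index, let $K$ be the permutation module $\F_2[A_\G/A^0]$, and let $N$ be a normal RAAG subgroup of finite index in $K\rtimes A_\G$. Since $N$ is torsion-free, it meets $K$ trivially. As both are normal, they commute. So $N$ projects isomorphically to a finite-index subgroup of $A_\G$ which acts trivially on $K$. This subgroup lies in $A^0$.
\end{proof}

\subsection{A torsion-free example}

\begin{proof}[Proof of Theorem~\ref{thm:tf}]
Put $E=\langle a,b\rangle$, $Y=\langle a^2,b^2\rangle$ and $P=E*_Y(Y\times\langle t\rangle)$. Define $E'$, $Y'$ and $P'$ in the same way from $c$ and $d$. Let $P_0=(Y*Y')\times\langle t\rangle$. Then
\begin{equation}\label{eq:G}
G=P*_{Y\times\langle t\rangle}P_0*_{Y'\times\langle t\rangle}P',
\end{equation}
so $G$ is torsion-free. The subgroup $Y$ is central in $P$, and $P/Y=(\Z/2)^2*\langle t\rangle$.

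Let $G$ act on four points so that $E$ and $E'$ act through the regular actions of $E/Y$ and $E'/Y'$, and $t$ acts as a $4$-cycle. Let $H$ be a point stabilizer. By the Kurosh theorem, $(H\cap P)/Y=\langle t^4\rangle*F_3$. This group is free, so $H\cap P=Y\times(\langle t^4\rangle*F_3)$, and similarly for $P'$. Every vertex and edge group in \eqref{eq:G} contains $t$, and so acts transitively on the four points. Hence
\[H=(H\cap P)*_{Y\times\langle t^4\rangle}\big((Y*Y')\times\langle t^4\rangle\big)*_{Y'\times\langle t^4\rangle}(H\cap P').\]
This is a RAAG on $a^2,b^2,c^2,d^2,t^4$ and six further generators.

Now suppose that $N$ is a normal RAAG subgroup of finite index in $G$. The defining graph of $H$ is connected, so $G$ and $N$ are one-ended. Thus each standard generator of $N$ has non-cyclic centralizer.

Let $\mathsf T$ be the Bass--Serre tree of \eqref{eq:G}. Two distinct edges at the vertex $P$ have common stabilizer $Y$, because $\langle t\rangle$ is a free factor of $P/Y$. Likewise the common stabilizer is $Y'$ at $P'$, and is $\langle t\rangle$ at $P_0$. So every segment with three edges has trivial pointwise stabilizer, and hyperbolic elements have cyclic centralizers. It follows that $N$ is generated by elliptic elements, and so $N\backslash\mathsf T$ is a finite tree.

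This tree has a leaf. It is not the image of a translate of the vertex $P_0$, since such a vertex meets edges from two $G$-orbits. By normality and symmetry we may assume that it is the image of the vertex $P$. Then $P=(N\cap P)(Y\times\langle t\rangle)$, so $P/(N\cap P)Y$ is cyclic. The group $E/Y\cong(\Z/2)^2$ cannot inject into it. Hence $N$ contains some $e\in E\setminus Y$.

Choose $k>0$ with $t^k\in N$. Then $e^2\in Y$ commutes with $t^k$. Since roots in $N$ are unique, $e$ commutes with $t^k$. But their images in $(\Z/2)^2*\langle t\rangle$ do not commute. This contradiction completes the proof.
\end{proof}

\end{document}
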